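\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Normal limits of plurisubharmonic functions\\ and a problem of Sadullaev}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Let $K$ be a compact subset of the boundary of a smoothly bounded domain $D\subset\C^n$. In 1981 Sadullaev attached four extremal functions to $K$, using continuous, unrestricted, nontangential and normal boundary values, and asked which of their regularizations coincide. We show that the one defined by normal limits can differ from the other three even on a strictly convex domain with real analytic boundary. For $n\geq25$, every spheroid
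\[
\{Z\in\C^n:|Z|^2+\kappa(\re Z_n)^2<1\},\qquad \kappa>-1,\quad\kappa\neq0,
\]
has a compact boundary set $K$ which is not boundary pluripolar, although a negative continuous plurisubharmonic function tends to $-\infty$ uniformly along the inward normals at $K$. This cannot happen in the ball. The result answers Sadullaev's question for normal limits and determines exactly which of the four functions always agree on convex domains.

\textbf{Key words:} Plurisubharmonic functions, Boundary relative extremal functions, Normal limits, Boundary pluripolar sets, Lacunary series.

\textbf{AMS 2020 subject classifications:} 32U05, 32U15, 32A40

\section{Introduction}

On a bounded domain $D\subset\C^n$ with smooth boundary, fix a compact set $K\subset\partial D$ and take the upper envelope of all non-positive plurisubharmonic (psh) functions whose boundary values on $K$ are at most $-1$. Up to sign, this envelope is the analogue of harmonic measure in several complex variables. Sadullaev \cite[Section 27]{Sa} considered four meanings of ``boundary value''. One may require continuity on $\overline D$, or use unrestricted upper limits, nontangential upper limits, or upper limits along the inward normal. The corresponding envelopes satisfy
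\begin{equation}\label{chain}
\omega_1\leq\omega_2\leq\widetilde\omega\leq\omega_3 .
\end{equation}
He asked which of their upper semi-continuous regularizations coincide \cite[Problem 27.4]{Sa}. We follow the formulation of this problem given by Djire and Wiegerinck \cite{DW1,DW2}. Our subject is the last inequality in (\ref{chain}).

The boundary values of a single psh function do depend on the approach. Wikstr\"om \cite[Example 5.5]{Wik} observed that, in the unit ball of $\C^2$, the function $\log(|z_2|^2/(1-|z_1|^2))$ has normal limit $-\infty$ and unrestricted upper limit $0$ on the circle $\{|z_1|=1,\ z_2=0\}$. That circle, however, is \emph{boundary pluripolar}: some negative psh function $u\not\equiv-\infty$ has unrestricted limit $-\infty$ on it. These are exactly the sets with $\omega_2^*\equiv0$, see \cite{DW1}, and see Nilsson \cite{Ni} for recent work on them. Sadullaev's problem asks whether the choice of approach can matter for larger sets.

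Several positive results are known. Djire and Wiegerinck proved that $\omega_1=\omega_2$ on B-regular domains \cite{DW1}. Building on the work of Wikstr\"om \cite{Wik} on Jensen measures, they showed that all four functions agree for every $K$ when $D$ is a ball or a Hermitian ellipsoid, and also when $K$ is circular and $D$ is circular and strongly star-shaped \cite{DW2}. These results on $\omega_3$ use either the symmetry of $K$ or the fact that the normal field of a Hermitian ellipsoid is holomorphic. In the negative direction, Wiegerinck \cite{Wie} gave an example with $\omega_1\neq\omega_2$ on a Hartogs domain from \cite{FW}. That domain is not pseudoconvex, and the example does not separate $\omega_3$ from $\omega_2$ or from $\widetilde\omega$. As far as we know, it has remained open whether $\omega_2^*=\omega_3^*$ always holds, and whether any two of the regularized functions can differ on a pseudoconvex domain.

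We answer both questions. Let $n\geq25$ and let $D\subset\C^n$ be an ellipsoid of revolution other than a ball. We construct a compact set $K\subset\partial D$ for which
\[
\omega_1^*=\omega_2^*=\widetilde\omega^{\,*}<0\ \text{ everywhere in }D,\qquad\text{while}\qquad\omega_3\equiv0,
\]
see Theorem \ref{main} and Corollary \ref{answer}. So normal limits and nontangential limits do not even have the same compact null sets. The theorem of \cite{DW2} on Hermitian ellipsoids fails for real ellipsoids arbitrarily close to the ball.

The proof has two parts. The first is local. We let $K$ oscillate according to a lacunary series. The normal field of the spheroid contains an antiholomorphic term, which turns each frequency $N$ of the series into the pair of frequencies $N$ and $-N$. As a result, the normal segments lie extremely close to the zero sets of certain holomorphic functions, and wherever these functions are small the complexified distance to the boundary stays in a half-plane (Proposition \ref{local}). A harmonic function on this half-plane gives a psh function which is bounded away from $0$ on a given stretch of the normals and is close to $0$ further inside.

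This argument works only on pieces of $K$ that are extremely thin in three coordinates, whereas $K$ must not be boundary pluripolar. The second part reconciles the two requirements. We let the thin coordinates run through Cantor sets of positive capacity and record their digits in $21$ further coordinates (Section 4). Different pieces are then so far apart that the Levi form of $D$ absorbs the error made in patching the local functions (Lemma \ref{patch}).

Some of the tools are borrowed. Estimating a lacunary series against its partial sums in order to build psh functions goes back to Sadullaev \cite{Sa} and to Levenberg, Martin and Poletsky \cite{LMP}, see also \cite{CLP}. We attach analytic discs to the spheroid by the classical Fej\'er--Riesz factorization, and we patch psh functions by the usual device of taking maxima.

Section 2 contains the definitions and the known equality of the first three functions on convex domains. Section 3 states the main theorem and carries out the analytic construction under a separation condition $(H)$. Section 4 produces a large set satisfying $(H)$ and finishes the proof. Section 5 shows that several natural strengthenings of the theorem are false.

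\section{Extremal functions of boundary sets}

We write $\Disc$ for the open unit disc and $\T$ for the unit circle. Let $D\subset\C^n$ be a bounded domain with $C^1$ boundary, and let $\nu(\zeta)$ be an outward normal vector at $\zeta\in\partial D$. The nontangential regions at $\zeta$ are
\[
\mathcal C_\alpha(\zeta):=\{Z\in D:|Z-\zeta|<\alpha\dist(Z,T_\zeta)\},\qquad\alpha>1,
\]
where $T_\zeta$ is the affine real tangent hyperplane at $\zeta$.

\begin{definition}[\cite{Sa,DW1}]
For a compact set $K\subset\partial D$, the functions $\omega_1,\omega_2,\widetilde\omega,\omega_3$ on $D$ are the pointwise suprema of the psh functions $u\leq0$ which satisfy, respectively, the following conditions at every $\zeta\in K$:
\begin{description}
\item[$(\omega_1)$] $u\in C(\overline D)$ and $u(\zeta)\leq-1$;
\item[$(\omega_2)$] $\limsup_{D\ni Z\to\zeta}u(Z)\leq-1$;
\item[$(\widetilde\omega)$] $\limsup_{\mathcal C_\alpha(\zeta)\ni Z\to\zeta}u(Z)\leq-1$ for all $\alpha>1$;
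\item[$(\omega_3)$] $\limsup_{t\downarrow0}u(\zeta-t\nu(\zeta))\leq-1$.
\end{description}
We call such a function $u$ a competitor. A star denotes upper semi-continuous regularization.
\end{definition}

We need the following standard facts.

\begin{proposition}[\cite{BT,Kl,Ra}]\label{facts}
\leavevmode
\begin{description}
\item[\rm(1)] If $\omega$ is the supremum of a family of non-positive psh functions, then $\omega^*$ is psh and $\{\omega<\omega^*\}$ is pluripolar.
\item[\rm(2)] Each pluripolar set is contained in $\{\psi=-\infty\}$ for some psh function $\psi\not\equiv-\infty$ on $\C^n$.
\item[\rm(3)] A compact subset of $\C$ which carries a probability measure of finite logarithmic energy is not polar. A product of non-polar subsets of $\C$ is not pluripolar.
\item[\rm(4)] If $g$ is subharmonic near $1\in\C$, then $\limsup_{r\uparrow1}g(r)=g(1)$.
\end{description}
\end{proposition}

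The next result follows from \cite[Proposition 5.4]{Wik} and \cite[Section 3]{DW2}. For completeness we give a version of their dilation argument.

\begin{proposition}[\cite{Wik,DW2}]\label{convex}
If $D$ is convex, then $\omega_1=\omega_2=\widetilde\omega$ for every compact set $K\subset\partial D$.
\end{proposition}

\begin{proof}
We may assume that $0\in D$ and $K\neq\emptyset$. Let $u$ be a competitor for $\widetilde\omega$, and replace it by $\max\{u,-1\}$. Radii are nontangential, so $u(r\zeta)\to-1$ as $r\uparrow1$ for each $\zeta\in K$. Fix $Z\in D$ and $\eta>0$. By Proposition \ref{facts} (4), there are $r_k\uparrow1$ with $u(r_kZ)\geq u(Z)-\eta$. Let $\mathcal V$ be the convex hull of the functions $u(r_k\,\cdot)$. Each $v\in\mathcal V$ is bounded, non-positive and psh near $\overline D$, and $v(Z)\geq u(Z)-\eta$.

Let $\mu$ range over the weakly compact convex set of probability measures on $K$. The integral $\int v\,d\mu$ is affine in each variable and upper semi-continuous in $\mu$. The minimax theorem \cite{Fan} and dominated convergence therefore give
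\[
\inf_{v\in\mathcal V}\max_Kv=\inf_{v\in\mathcal V}\max_\mu\int v\,d\mu=\max_\mu\inf_{v\in\mathcal V}\int v\,d\mu=-1 .
\]
Choose $v\in\mathcal V$ with $v<-1+\eta$ on $K$. Its mollifications are non-positive and decrease to $v$ on $\overline D$. By compactness, one of them, say $v'$, satisfies $v'<-1+\eta$ on $K$. Then $v'-\eta$ is a competitor for $\omega_1$, so $\omega_1(Z)\geq u(Z)-2\eta$. Hence $\omega_1\geq\widetilde\omega$, and (\ref{chain}) finishes the proof.
\end{proof}

\section{Normal limits on spheroids}

Fix $\kappa>-1$ with $\kappa\neq0$, and let $n=m+3$ with $m\geq22$. We write $Z=(z,y)\in\C^m\times\C^3$. The problem is invariant under dilations, and it is convenient to normalize the spheroid as
\[
D:=\{\rho<0\},\qquad\rho(Z):=|z|^2+|y|^2+\kappa(\re y_3)^2-(m+2).
\]
The function $\rho$ is strictly convex, and its Levi form is at least half that of $|Z|^2$. As outward normal we take half the gradient of $\rho$,
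\[
\nu(\zeta):=\zeta+\kappa(\re\zeta_n)e_n,\qquad e_n=(0,\dots,0,1).
\]
By convexity,
\begin{equation}\label{support}
\rho(\zeta-\tau\nu(\zeta))\geq-2|\nu(\zeta)|^2\re\tau,\qquad\text{for }\zeta\in\partial D,\ \tau\in\C .
\end{equation}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $n\geq25$, $\kappa>-1$ and $\kappa\neq0$. There exist a compact set $K\subset\partial D$ and a continuous psh function $u:D\to(-\infty,0)$ such that:
\begin{description}
\item[\rm(i)] $u(\zeta-t\nu(\zeta))\to-\infty$ as $t\downarrow0$, uniformly in $\zeta\in K$;
\item[\rm(ii)] the function $\omega_1$ associated with $K$ equals $-1$ on a non-pluripolar subset of $D$.
\end{description}
\end{theorem}

We first deduce the answer to Sadullaev's question.

\begin{corollary}\label{answer}
For the set $K$ of Theorem \ref{main} we have $\omega_3\equiv0$, whereas $\omega_1^*=\omega_2^*=\widetilde\omega^{\,*}$ is negative everywhere and takes the value $-1$. In particular, $K$ is not boundary pluripolar. Thus, among the four regularized functions, the first three agree for all compact boundary sets of all smoothly bounded convex domains, and the fourth need not agree with any of them.
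\end{corollary}

\begin{proof}
For each $\eta>0$, the function $\eta u$ is a competitor for $\omega_3$. Since $u$ is finite, letting $\eta\downarrow0$ gives $\omega_3\equiv0$. By (ii) and Proposition \ref{facts} (1), the psh function $\omega_1^*\leq0$ takes the value $-1$. It is then negative everywhere by the maximum principle. The remaining assertions follow from Proposition \ref{convex}.
\end{proof}

\begin{remark}
\upshape
The bound $n\geq25$ comes from counting digits in Section 4, and we have not optimized it. We make no claim about the dimensions $2\leq n\leq24$.
\end{remark}

\subsection{Oscillating boundary sets}

From now on $C$ and the constants in $O(\cdot)$ depend only on $n$ and $\kappa$. For $j\geq2$ put $b_j:=2^{2^j}$, so that $b_{j+1}=b_j^2$, and define
\begin{gather*}
L_j:=b_j^{13/2},\qquad N_j:=b_j^{59/4},\qquad a_j:=e^{-L_j},\qquad\sigma_j:=L_j/N_j=b_j^{-33/4},\\
\eps_j:=2^{-j},\qquad r_j:=12^{-j}b_j^{-2},\qquad d_j:=\eps_jr_j^2,\qquad\delta_j:=\eps_jd_j .
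\end{gather*}
The integer $N_j$ and the number $a_j$ are the frequency and the amplitude of the $j$-th oscillation. This oscillation will be used for the points $\zeta-t\nu(\zeta)$ with $\delta_{j+1}\leq t\leq\delta_j$. We have $\eps_j=b_j^{o(1)}$, $r_j=b_j^{-2+o(1)}$, $\delta_{j+1}=b_j^{-8+o(1)}$, $L_{j+1}=b_j^{13}$ and $N_{j-1}=b_j^{59/8}$. Consequently, as $j\to\infty$,
\begin{equation}\label{scales}
\frac{N_jr_j}{\eps_jL_{j+1}}\to0,\qquad\frac{N_{j-1}r_j}{\eps_jL_j}\to0,\qquad\frac{\sigma_j}{\eps_j\delta_{j+1}}\to0,\qquad N_{j-1}\sigma_j\to0 .
\end{equation}
Indeed, up to factors $b_j^{o(1)}$, these four quantities are $b_j^{-1/4}$, $b_j^{-9/8}$, $b_j^{-1/4}$ and $b_j^{-7/8}$. Moreover, $a_j$ and $e^{-\eps_jL_j}$ decay faster than any power of $1/b_j$.

Let $\mathcal W$ be the Banach algebra of functions on $\T$ with finite norm
\[
\|f\|:=\sum_{k\in\mathbb Z}(1+|k|)\,|\widehat f(k)| .
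\]
Conjugation preserves this norm, and every $f\in\mathcal W$ is Lipschitz on $\T$ with constant $\|f\|$. Fix $\gamma>0$ with $8(1+|\kappa|)\gamma^2=1$, and fix $J\geq3$ so large that $\sum_{j\geq J}(1+N_j)a_j\leq\gamma$. For $s\in[0,\gamma]$ and $J\leq j\leq\infty$ set
\[
S_{j,s}(\lambda):=s+\sum_{l=J}^{j}a_l\lambda^{N_l}.
\]
Then $\|S_{j,s}\|\leq2\gamma$.

\begin{lemma}\label{factor}
There are functions $G_{j,s}\in\mathcal W$ with $\|G_{j,s}\|\leq2$, holomorphic on $\Disc$ and continuous and zero-free on $\overline\Disc$, such that
\begin{equation}\label{sphere}
|G_{j,s}|^2+|S_{j,s}|^2+\kappa(\re S_{j,s})^2=1\qquad\text{on }\T .
\end{equation}
They depend continuously on $s$ in $\mathcal W$. If $j<\infty$, then $G_{j,s}$ is a polynomial of degree at most $2N_j$, and for $s,s'\in[0,\gamma]$,
\begin{equation}\label{tails}
\|S_{j,s}-S_{\infty,s'}\|+\|G_{j,s}-G_{\infty,s'}\|\leq C\big(|s-s'|+N_{j+1}a_{j+1}\big).
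\end{equation}
\end{lemma}

\begin{proof}
For $\|S\|\leq2\gamma$, the real function $\Theta:=1-|S|^2-\kappa(\re S)^2$ satisfies $\|1-\Theta\|\leq\frac12$. Hence $\log\Theta$ is given by a convergent power series in $\mathcal W$, and $\|\log\Theta\|\leq\log2$. Put
\[
G:=\exp(\Pi\log\Theta),\qquad\text{where }\ \Pi f:=\tfrac12\widehat f(0)+\sum_{k>0}\widehat f(k)\lambda^k .
\]
Then $\|G\|\leq2$ and $|G|^2=\Theta$ on $\T$, and both $G$ and $1/G$ have only non-negative frequencies. The map $S\mapsto G$ is Lipschitz in $\mathcal W$, because each step in its definition is. This gives the continuity in $s$ and (\ref{tails}). Finally, let $S=S_{j,s}$ with $j<\infty$. Then $\Theta$ has no frequency above $2N_j$, and $1/\overline G$ has no positive frequency. So $G=\Theta/\overline G$ has no frequency above $2N_j$.
\end{proof}

Write $w(z):=z_1z_2\cdots z_m$. For $z\in\C^m$ with $|w(z)|\leq1$ and $c\in[0,\gamma]^3$, define
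\begin{equation}\label{Gamma}
\Gamma(z,c):=\big(z,\ e^{ic_1},\ e^{ic_2}G_{\infty,c_3}(w(z)),\ S_{\infty,c_3}(w(z))\big)\in\C^n .
\end{equation}
This map is continuous, and it is holomorphic in $z$ on $\{|w|<1\}$. The left side of (\ref{sphere}) is subharmonic on $\Disc$, so it is at most $1$ there. Therefore
\begin{equation}\label{inside}
\rho(\Gamma(z,c))\leq|z|^2-m,\qquad\text{and}\qquad\Gamma(z,c)\in\partial D\ \text{ for }z\in\T^m .
\end{equation}

Our boundary sets have the form $K=\Gamma(A)$, where $A\subset\T^m\times[0,\gamma]^3$ is compact and satisfies the following separation condition.

\begin{description}
\item[$(H)$] For every large $j$, the set $A$ is a finite union of non-empty compact sets, called $j$-pieces, such that for $(z,c),(z',c')\in A$:
\begin{description}
\item[\rm(a)] if the two points lie in different $j$-pieces, then $|z-z'|\geq2r_j$;
\item[\rm(b)] if they lie in the same $j$-piece, then $|c-c'|\leq3a_{j+1}$.
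\end{description}
\end{description}

\subsection{Plurisubharmonic functions along the normals}

We begin with a single piece. The following proposition is the core of the proof, and it is the only place where $\kappa\neq0$ is used.

\begin{proposition}\label{local}
Assume $(H)$ and let $j$ be large. Let $B$ be a $j$-piece, $E:=\Gamma(B)$ and $U:=\{Z\in\C^n:\dist(Z,E)<r_j\}$. Then there is a continuous psh function $v:D\cap U\to(-\infty,0]$ such that:
\begin{description}
\item[\rm(i)] $v(Z)\geq-C\eps_j$ whenever $\rho(Z)\leq-d_j$;
\item[\rm(ii)] $v(\zeta-t\nu(\zeta))\leq-\frac17$ for $\zeta\in E$ and $\delta_{j+1}\leq t\leq\delta_j$.
\end{description}
\end{proposition}

\begin{proof}
Fix a point of $B$, let $c$ be its second component, and write $S_l:=S_{l,c_3}$ and $G_l:=G_{l,c_3}$. For $Z=(z,y)\in U$ put
\[
\tau:=1-e^{-ic_1}y_1,\qquad\Lambda:=\frac{w(z)}{(1-\tau)^m}.
\]
On $U$ each $|z_k|$ is within $r_j$ of $1$, and $|\tau|\leq r_j+3a_{j+1}$ by $(H)$ (b). So $\tau$ and $\Lambda$ are holomorphic on $U$, with
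\begin{equation}\label{room}
|\tau|\leq2r_j,\qquad\big|\log|\Lambda|\big|\leq Cr_j .
\end{equation}
Define holomorphic functions on $U$ by
\begin{align*}
P_l&:=y_3-(1-\tau)S_l(\Lambda)+\frac{\kappa\tau}2\big(S_l(\Lambda)+S_l(1/\Lambda)\big),\qquad l=j-1,\ j,\\
Q&:=y_2-(1-\tau)e^{ic_2}G_{j-1}(\Lambda),
\end{align*}
and set
\[
h:=\max\Big\{\frac{\log|P_j|}{L_{j+1}},\ \frac{\log|P_{j-1}|}{L_j},\ \frac{\log|Q|}{L_j}\Big\}.
\]
The function $h:U\to[-\infty,\infty)$ is psh and continuous. Since $S_l$ has real coefficients,
\begin{equation}\label{real}
S_l(\lambda)+S_l(1/\lambda)=2\re S_l(\lambda),\qquad\text{for }\lambda\in\T,\ J\leq l\leq\infty .
\end{equation}

\textit{Step 1. We have $h\leq\eps_j$ on $U$.} By (\ref{room}) and the bounds on degrees and norms in Lemma \ref{factor},
\[
|P_j|\leq Ce^{CN_jr_j},\qquad|P_{j-1}|+|Q|\leq Ce^{CN_{j-1}r_j}.
\]
The claim follows from the first two limits in (\ref{scales}).

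\textit{Step 2. If $Z=\zeta-t\nu(\zeta)$ with $\zeta\in E$ and $0<t\leq\delta_j$, then $Z\in D\cap U$ and}
\begin{equation}\label{onnormals}
|\tau(Z)-t|\leq Ca_{j+1},\qquad h(Z)\leq-\tfrac12 .
\end{equation}
We have $Z\in D$ because $t$ is small, and $Z\in U$ because $\delta_j/r_j\to0$. Write $\zeta=\Gamma(z',c')$ with $(z',c')\in B$, and put $\lambda:=w(z')\in\T$. The coordinates of $Z$ are
\begin{gather*}
z=(1-t)z',\qquad y_1=(1-t)e^{ic_1'},\qquad y_2=(1-t)e^{ic_2'}G_{\infty,c_3'}(\lambda),\\
y_3=(1-t)S_{\infty,c_3'}(\lambda)-\kappa t\re S_{\infty,c_3'}(\lambda).
\end{gather*}
Hence $1-\tau=(1-t)e^{i(c_1'-c_1)}$ and $\Lambda=\lambda e^{-im(c_1'-c_1)}\in\T$. By $(H)$ (b), we get $|\tau-t|+|\Lambda-\lambda|\leq Ca_{j+1}$. Now (\ref{tails}), (\ref{real}) and the Lipschitz bound on $\T$ give
\[
|P_j(Z)|\leq CN_{j+1}e^{-L_{j+1}},\qquad|P_{j-1}(Z)|+|Q(Z)|\leq CN_je^{-L_j}.
\]
This proves (\ref{onnormals}), since $(\log N_j)/L_j\to0$.

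\textit{Step 3. Let $\Omega:=\{Z\in D\cap U:h(Z)<-\eps_j\}$. There is a constant $C_1\geq1$, depending only on $n$ and $\kappa$, such that at each $Z\in\Omega$,}
\begin{equation}\label{dichotomy}
\text{either}\quad|\tau|<\sigma_j\qquad\text{or}\qquad\re\tau\geq\frac{|\rho(Z)|}{C_1}-C_1\sigma_j .
\end{equation}
Let $Z\in\Omega$ and suppose that $|\tau|\geq\sigma_j$. By the definition of $h$,
\begin{equation}\label{small}
|P_j|\leq1,\qquad\max\{|P_{j-1}|,|Q|\}\leq e^{-\eps_jL_j}\leq\sigma_j .
\end{equation}
It follows that
\begin{equation}\label{twofreq}
\Big|\Big(1-\tau-\frac{\kappa\tau}2\Big)\Lambda^{N_j}-\frac{\kappa\tau}2\,\Lambda^{-N_j}\Big|=\frac{|P_{j-1}-P_j|}{a_j}\leq2e^{L_j}.
\end{equation}
The coefficient of $\Lambda^{N_j}$ has modulus between $\frac12$ and $2$. The coefficient of $\Lambda^{-N_j}$ has modulus between $|\kappa|\sigma_j/2$ and $1$. Therefore
\[
|\Lambda|^{N_j}\leq4e^{L_j}+2\quad\text{if }|\Lambda|\geq1,\qquad|\Lambda|^{-N_j}\leq\frac{4e^{L_j}+4}{|\kappa|\sigma_j}\quad\text{if }|\Lambda|\leq1 .
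\]
Both bounds are at most $e^{2L_j}$ for large $j$. So we can improve (\ref{room}) to
\begin{equation}\label{circle}
\big|\log|\Lambda|\big|\leq2L_j/N_j=2\sigma_j .
\end{equation}

Put $\lambda:=\Lambda/|\Lambda|$. By (\ref{circle}) and the last limit in (\ref{scales}), we have $|\Lambda^k-\lambda^k|\leq4|k|\sigma_j$ for all integers $|k|\leq2N_{j-1}$. Together with (\ref{tails}) and $N_ja_j\leq\sigma_j$, this yields
\[
S_{j-1}(\Lambda^{\pm1})=S_\infty(\lambda^{\pm1})+O(\sigma_j),\qquad G_{j-1}(\Lambda)=G_\infty(\lambda)+O(\sigma_j).
\]
We compare $Z$ with the following point on a complex normal line:
\[
Z'=(z',y'):=\zeta-\tau\nu(\zeta),\qquad\text{where }\zeta:=\Gamma((\lambda,1,\dots,1),c)\in\partial D .
\]
We have $y_1=y_1'$. The last two estimates, (\ref{real}) and (\ref{small}) give $|y-y'|\leq C\sigma_j$. For the first $m$ coordinates, the inequality of arithmetic and geometric means gives
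\[
|z|^2\geq m|w(z)|^{2/m}=m|1-\tau|^2|\Lambda|^{2/m}\geq m|1-\tau|^2-C\sigma_j=|z'|^2-C\sigma_j .
\]
Hence, by (\ref{support}),
\[
\rho(Z)\geq\rho(Z')-C\sigma_j\geq-2|\nu(\zeta)|^2\re\tau-C\sigma_j .
\]
Since $\rho(Z)<0$, and $|\nu|$ is bounded above and away from zero on $\partial D$, we obtain (\ref{dichotomy}).

\textit{Step 4. Definition of $v$.} On the half-plane $\{\re\xi>0\}$ consider
\[
f(\xi):=\frac{\xi}{\xi+\delta_{j+1}}\cdot\frac{\delta_j}{\xi+\delta_j}=\frac{\delta_j}{\xi+\delta_j+\delta_{j+1}+\delta_j\delta_{j+1}/\xi}.
\]
The second expression shows that $\re f>0$. The first shows that
\begin{equation}\label{fbounds}
|f(\xi)|\leq\min\Big\{\frac{|\xi|}{\delta_{j+1}},\frac{\delta_j}{|\xi|}\Big\},\qquad|f'(\xi)|\leq\frac2{\delta_{j+1}},\qquad f\geq\frac16\ \text{ on }[\delta_{j+1},2\delta_j].
\end{equation}
By (\ref{dichotomy}), the holomorphic function $\xi:=\tau+C_1\sigma_j$ has positive real part on $\Omega$. So we may define
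\[
v:=\begin{cases}
\max\{h,\ -\re f(\xi)-2\eps_j\}-\eps_j&\text{on }\Omega,\\
h-\eps_j&\text{on }\{Z\in D\cap U:h(Z)>-2\eps_j\}.
\end{cases}
\]
These two open sets cover $D\cap U$. The formulas agree on their intersection because $\re f>0$. Thus $v$ is finite, continuous and psh, and $v\leq0$ by Step 1.

To prove (i), let $\rho(Z)\leq-d_j$. If $h(Z)>-2\eps_j$, then $v(Z)\geq-3\eps_j$. Otherwise $Z\in\Omega$, and (\ref{dichotomy}) gives $|\xi|\leq2C_1\sigma_j$ or $|\xi|\geq d_j/C_1$. By (\ref{fbounds}) and the third limit in (\ref{scales}),
\[
|f(\xi)|\leq\max\{2C_1\sigma_j/\delta_{j+1},\ C_1\delta_j/d_j\}=C_1\eps_j .
\]
So $v(Z)\geq-(C_1+3)\eps_j$.

To prove (ii), let $Z=\zeta-t\nu(\zeta)$ with $\zeta\in E$ and $\delta_{j+1}\leq t\leq\delta_j$. By (\ref{onnormals}), we have $Z\in\Omega$, and $\xi(Z)$ is within $Ca_{j+1}$ of the point $t+C_1\sigma_j\in[\delta_{j+1},2\delta_j]$. Then (\ref{fbounds}) gives $\re f(\xi)\geq\frac16-Ca_{j+1}/\delta_{j+1}\geq\frac17$. Since also $h(Z)\leq-\frac12$, we get $v(Z)\leq-\frac17$.
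\end{proof}

The next lemma patches the local functions. It is essential that its constant does not depend on the number of pieces.

\begin{lemma}\label{patch}
Let $E_1,\dots,E_p\subset\C^n$ be compact sets at mutual distances at least $2r>0$, and let $U_k$ be the open $r$-neighbourhood of $E_k$. Let $0<d\leq\eps r^2$. Suppose that $v_k:D\cap U_k\to(-\infty,0]$ is continuous and psh, and that $v_k\geq-\eps$ where $\rho\leq-d$. Then there is a continuous psh function $u:D\to(-\infty,0)$ such that:
\begin{description}
\item[\rm(i)] $u\geq-C\eps$ on $\{\rho<-3d\}$;
\item[\rm(ii)] $u(Z)\leq\max\{v_k(Z),-1\}$ if $-d<\rho(Z)<0$ and $\dist(Z,E_k)<r/4$.
\end{description}
\end{lemma}

\begin{proof}
Let $\chi$ be the convolution of the indicator function of the $r/2$-neighbourhood of $\bigcup_kE_k$ with a standard mollifier of radius $r/4$. Then $0\leq\chi\leq1$, the support of $\chi$ lies in $\bigcup_kU_k$, and $\chi=1$ within distance $r/4$ of $\bigcup_kE_k$. The second derivatives of $\chi$ are $O(r^{-2})$. Hence
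\[
\beta:=-\chi+C_2r^{-2}\rho
\]
is psh for a suitable constant $C_2>0$ depending only on $n$. It is negative on $D$.

Put $\eps':=4C_2\eps$ and $\eps'':=\eps+\eps'$. On the layer $V:=\{-4d<\rho<0\}$ we have $\beta\geq-\eps'$ wherever $\chi=0$. The sets $U_k$ are disjoint, so
\[
g:=\begin{cases}
\max\{v_k-\eps',\beta\}&\text{on }V\cap U_k,\\
\beta&\text{on }V\setminus\operatorname{supp}\chi
\end{cases}
\]
is a well-defined continuous psh function on $V$. It is negative, and $g\geq-\eps''$ on $V\cap\{\rho\leq-d\}$. Thus $g_1:=g+\eps''\rho/d$ is greater than $-3\eps''$ on $\{-2d<\rho<-d\}$ and less than $-3\eps''$ on $\{-4d<\rho<-3d\}$. It follows that
\[
u:=\begin{cases}
g_1&\text{on }\{-2d<\rho<0\},\\
\max\{g_1,-3\eps''\}&\text{on }\{-4d<\rho<-d\},\\
-3\eps''&\text{on }\{\rho<-3d\}
\end{cases}
\]
is well-defined, negative, continuous and psh on $D$, and satisfies (i). At a point as in (ii) we have $\beta\leq-1$ and $u\leq g$, which gives (ii).
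\end{proof}

We can now prove assertion (i) of Theorem \ref{main} for every set that satisfies $(H)$.

\begin{proposition}\label{normal}
If $A$ satisfies $(H)$, then there is a continuous psh function $u:D\to(-\infty,0)$ such that $u(\zeta-t\nu(\zeta))\to-\infty$ as $t\downarrow0$, uniformly in $\zeta\in\Gamma(A)$.
\end{proposition}

\begin{proof}
Let $j\geq j_0$, where $j_0$ is large. The map $\Gamma$ preserves the component $z$. So by $(H)$ (a), the images of the $j$-pieces are at mutual distances at least $2r_j$. Apply Lemma \ref{patch} to the functions of Proposition \ref{local}, with $r=r_j$, $d=d_j$ and $\eps=C\eps_j$, where $C\geq1$. Call the resulting function $u_j$.

Let $\zeta\in\Gamma(A)$ and $\delta_{j+1}\leq t\leq\delta_j$. The point $Z=\zeta-t\nu(\zeta)$ satisfies $|Z-\zeta|\leq C\delta_j<r_j/4$, and $\rho(Z)\geq-C\delta_j>-d_j$ by (\ref{support}). Hence $u_j(Z)\leq-\frac17$. Now put
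\[
u:=\sum_{j\geq j_0}j\,u_j .
\]
On any compact subset of $D$ we have $|u_j|\leq C2^{-j}$ for all large $j$, by Lemma \ref{patch} (i). The series therefore converges locally uniformly to a negative continuous psh function. All its terms are negative, so
\[
u(\zeta-t\nu(\zeta))\leq-j/7,\qquad\text{for }\zeta\in\Gamma(A),\ \delta_{j+1}\leq t\leq\delta_j,\ j\geq j_0 .
\]
Since $\delta_j\downarrow0$, this proves the proposition.
\end{proof}

\section{Non-pluripolar families of analytic discs}

It remains to find a set $A$ which satisfies $(H)$ and is large enough for assertion (ii) of Theorem \ref{main}.

\subsection{Recording the digits}

Let $p=(p_{j,k})$ and $q=(q_{j,k})$, indexed by $j\geq J$ and $1\leq k\leq21$, run through all arrays of digits
\[
p_{j,k}\in\{0,\dots,b_j-1\},\qquad q_{j,k}\in\{0,1,2\}.
\]
Define
\begin{align*}
c_\alpha(p)&:=\sum_{j\geq J}a_j^2\sum_{l=1}^7p_{j,7(\alpha-1)+l}\,b_j^{\,l-1},&&\alpha=1,2,3,\\
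\varphi_k(p,q)&:=8\sum_{j\geq J}(3p_{j,k}+q_{j,k})\,r_j,&&k=1,\dots,21 .
\end{align*}
The inner sum in $c_\alpha$ runs through the integers $0,\dots,b_j^7-1$. Thus each digit of $c_\alpha$ is split into seven parts, which are recorded in seven of the angles $\varphi_k$. The digits $q$ remain free. Set
\begin{equation}\label{A}
A:=\bigcup_{p,q}\big\{(z,c(p)):z\in\T^m,\ z_k=e^{i\varphi_k(p,q)}\text{ for }1\leq k\leq21\big\}.
\end{equation}

The definitions give $r_{j-1}=12b_jr_j$, $b_j^7a_j\leq\frac12$ and $a_{j+1}\leq a_j^2/2$. Hence, for $j\geq J-1$,
\begin{equation}\label{digits}
\sum_{l>j}3b_lr_l=\frac14\sum_{l\geq j}r_l\leq\frac{r_j}2,\qquad\sum_{l>j}b_l^7a_l^2\leq a_{j+1}.
\end{equation}
In particular, $0\leq\varphi_k\leq1$ and $0\leq c_\alpha\leq a_J\leq\gamma$. The set $A$ is a continuous image of a compact product space, so it is a compact subset of $\T^m\times[0,\gamma]^3$.

\begin{lemma}\label{H}
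The set $A$ satisfies $(H)$.
\end{lemma}

\begin{proof}
For $j\geq J$, form the $j$-pieces by fixing all digits $p_{l,k}$ with $l\leq j$. Then (b) follows from the second inequality in (\ref{digits}). For two points in different pieces, there is a $k$ such that the sequences $(3p_{l,k}+q_{l,k})_{l\geq J}$ of the two points first differ at some level $l\leq j$. By the first inequality in (\ref{digits}), the corresponding angles satisfy
\begin{equation}\label{sep}
|e^{i\varphi_k}-e^{i\varphi_k'}|\geq\tfrac12|\varphi_k-\varphi_k'|\geq4(r_l-r_l/2)=2r_l .
\end{equation}
Since $r_l\geq r_j$, this proves (a).
\end{proof}

\begin{lemma}\label{cantor}
Let
\[
X:=\Big\{\exp\Big(8i\sum_{j\geq J}q_jr_j\Big):q_j\in\{0,1,2\}\Big\},\qquad Y:=\Big\{\sum_{j\geq J}k_ja_j^2:k_j\in\{0,\dots,b_j^7-1\}\Big\}.
\]
Then none of the compact sets $X$, $Y$ and $e^{iY}$ is polar.
\end{lemma}

\begin{proof}
Choose the digits independently and uniformly. We show that the resulting probability measures have finite logarithmic energy.

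Two independent digit sequences for $X$ are almost surely distinct. They first differ at level $j$ with probability at most $3^{J-j}$, and in that case the two points are at distance at least $2r_j$, by (\ref{sep}). Since $\log(1/r_j)=O(2^j)$, the energy is at most $\sum_{j\geq J}3^{J-j}\log(1/r_j)<\infty$.

For $Y$, the corresponding probability is at most $\prod_{J\leq l<j}b_l^{-7}=(b_J/b_j)^7$. By (\ref{digits}), the distance is then at least $a_j^2-a_{j+1}\geq a_j^2/2$. The energy is therefore at most
\[
b_J^7\sum_{j\geq J}b_j^{-7}\big(2b_j^{13/2}+\log2\big)<\infty .
\]
The map $s\mapsto e^{is}$ is bi-Lipschitz on $[0,1]$, so the image measure on $e^{iY}$ also has finite energy. Now apply Proposition \ref{facts} (3).
\end{proof}

\subsection{Proof of the main theorem}

The vector $c(p)$ runs through all of $Y^3$. For each $c\in Y^3$ fix $p$ with $c(p)=c$. Letting $q$ vary in (\ref{A}), we see that
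\[
\big(X_c\times\T^{m-21}\big)\times\{c\}\subset A,
\]
where $X_c\subset\T^{21}$ is a product of $21$ rotated copies of $X$. Since $m\geq22$, at least one coordinate runs through the whole circle. Filling in these circles, we obtain the set
\[
\Sigma:=\bigcup_{c\in Y^3}\Gamma\big((X_c\times\Disc^{m-21})\times\{c\}\big).
\]
It is contained in $D$ by (\ref{inside}).

\begin{proposition}\label{large}
The set $\Sigma$ is not pluripolar.
\end{proposition}

\begin{proof}
Let $\psi$ be psh on $\C^n$ and equal to $-\infty$ on $\Sigma$. By Proposition \ref{facts} (2), it suffices to show that $\psi\equiv-\infty$.

The open set $O:=\{z\in\C^m:|w(z)|<1\}$ is star-shaped, hence connected. For each $c\in Y^3$ it contains $X_c\times\Disc^{m-21}$, which is not pluripolar by Lemma \ref{cantor} and Proposition \ref{facts} (3). The map $\Gamma(\cdot,c)$ is holomorphic on $O$, so
\[
\psi(\Gamma(z,c))=-\infty,\qquad\text{for all }z\in O,\ c\in Y^3 .
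\]
Fix $z\in O$ and $c_3\in Y$, and let $c_1,c_2$ vary in $Y$. Since $G_{\infty,c_3}(w(z))\neq0$, the coordinates $(y_1,y_2)$ of $\Gamma(z,c)$ run through a product of two non-polar sets. It follows that
\[
\psi\big(z,y_1,y_2,c_3+S_{\infty,0}(w(z))\big)=-\infty,\qquad\text{for all }(y_1,y_2)\in\C^2 .
\]
As $c_3$ varies, the last coordinate runs through a translate of the non-polar set $Y$. So $\psi=-\infty$ on the open set $O\times\C^3$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K:=\Gamma(A)$, with $A$ given by (\ref{A}). This is a compact subset of $\partial D$ by (\ref{inside}). Assertion (i) follows from Lemma \ref{H} and Proposition \ref{normal}.

For (ii), let $v$ be a competitor for $\omega_1$, and let $c\in Y^3$ and $x\in X_c$. The function $z''\mapsto v(\Gamma((x,z''),c))$ is psh on $\Disc^{m-21}$ and continuous on its closure. It is at most $-1$ on $\T^{m-21}$, and hence on the whole polydisc by the maximum principle. So $v\leq-1$ on $\Sigma$. The constant $-1$ is a competitor, and therefore $\omega_1=-1$ on $\Sigma$. By Proposition \ref{large}, this proves (ii).
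\end{proof}

\section{Examples concerning sharpness}

We conclude with three situations in which the phenomenon of Theorem \ref{main} cannot occur. The first concerns the assumption $\kappa\neq0$.

\begin{example}
\upshape
If $\kappa=0$, then $D$ is a ball and its normals are radii. The proof of Proposition \ref{convex} uses only radial limits, so it gives $\omega_3=\omega_1$, as in \cite{Wik,DW2}. In our construction, the term containing $\Lambda^{-N_j}$ disappears from (\ref{twofreq}), and we lose the lower bound for $|\Lambda|$ in (\ref{circle}). Thus, for $n\geq25$, the four regularized functions agree for all compact boundary sets of the spheroid if and only if $\kappa=0$.
\end{example}

In the other two examples, $D$ and $K$ are as in Theorem \ref{main}. For $\zeta\in K$, let
\[
\mathbb H_\zeta:=\{V\in\C^n:\re\langle V,\nu(\zeta)\rangle<0\}
\]
be the half-space of inward directions. Each compact subset of $\mathbb H_\zeta$ lies in $(D-\zeta)/t$ for all small $t>0$. We shall use the following consequence of $\widetilde\omega^{\,*}\not\equiv0$: a psh function $u\leq0$ with nontangential limit $-\infty$ at every point of $K$ is identically $-\infty$. Indeed, all positive multiples of such a function are competitors for $\widetilde\omega$.

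\begin{example}
\upshape
The normals in Theorem \ref{main} (i) cannot be replaced by cones, however narrow. Let $u\leq0$ be psh on $D$. Suppose that for each $\zeta\in K$ we have $u(\zeta+tV)\to-\infty$ as $t\downarrow0$, for all $V$ in some subset of $\mathbb H_\zeta$ of positive Lebesgue measure. Then the convergence is locally uniform on $\mathbb H_\zeta$. If it were not, the compactness theorem for subharmonic functions \cite[Theorem 3.2.12]{Ho} would give a sequence $t_k\downarrow0$ such that $u(\zeta+t_k\,\cdot)$ converges in $L^1_{\mathrm{loc}}(\mathbb H_\zeta)$. A subsequence would then have a finite limit almost everywhere, which is a contradiction. So $u$ has nontangential limit $-\infty$ on $K$, and $u\equiv-\infty$.
\end{example}

\begin{example}
\upshape
Assertion (i) of Theorem \ref{main} cannot hold for $u=\log|F|$ with $F\not\equiv0$ holomorphic and $|F|\leq1$. This follows from the Lindel\"of--Chirka principle \cite{Ch}, whose proof in this case is short. Suppose that $F$ has normal limit $0$ at $\zeta\in K$. Every subsequential limit of the normal family $F(\zeta+t\,\cdot)$, as $t\downarrow0$, is bounded and holomorphic on $\mathbb H_\zeta$. By Liouville's theorem it depends only on $\langle V,\nu(\zeta)\rangle$. It vanishes on the inward normal ray, and hence everywhere. So $F$ has nontangential limit $0$ at $\zeta$. If this holds for all $\zeta\in K$, then $F\equiv0$. Thus normal limits on $K$ determine bounded holomorphic functions, although $\omega_3\equiv0$.
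\end{example}

\end{document}
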